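\documentclass[twocolumn,prl,amsmath,amssymb,floatfix]{revtex4}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Icosahedral clusters freeze first in the isotropic cluster model of glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cluster model of the glass transition in simple liquids is studied with all $2l+1$ components of the cluster orientation retained and without any replica ansatz. For macroscopically isotropic states an exact one-parameter formula for the glass temperature $T_g$ is derived. It is proved that, in units of the coupling dispersion, $T_g=1$ for cubic clusters with $l=6$, $1<T_g<1.03$ for cubic clusters with $l=4$, and $T_g>1.03$ for icosahedral clusters with $l=6$. The first transition is continuous. In the other two the overlap jumps, with no latent heat. Thus the order of freezing found earlier in the one-component approximation is reversed, and the icosahedral glass forms by a discontinuous transition of the kind expected in structural glasses.
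\end{abstract}

\maketitle

It is still debated which local structure is frozen into a simple liquid when it becomes a glass. Mean-field spin glasses resemble structural glasses when their order parameter appears with a jump but without latent heat \cite{KW}. Replica calculations for Potts and quadrupolar glasses show that pair interactions give such a transition if the cubic invariant of the spins is large enough \cite{GKS,GS}. It is natural to ask whether the clusters present in liquids have this property.

The main candidates for these clusters are icosahedra \cite{Frank} and fragments of cubic crystals. Steinhardt, Nelson and Ronchetti described both by spherical harmonics and suggested a model of randomly coupled icosahedra \cite{SNR}. Chtchelkatchev, Ryzhov, Schelkacheva and Tareyeva \cite{CRST} found that the intercluster coupling in a Lennard-Jones liquid varies in sign, and arrived at a spin glass Hamiltonian with $2l+1$ components per cluster. They kept one component and treated this ``minimal'' model in the replica symmetric approximation. The glass order then grows smoothly, and the dynamical and static temperatures agree. At $l=6$ cubic clusters freeze about ten per cent above icosahedral ones.

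Later work on one-component models constructed the replica symmetry breaking solution perturbatively \cite{STC}, and for Ising spins the Almeida--Thouless criterion has now been proved \cite{Lop}. To our knowledge, the transition has not been located for the complete cluster variable.

In this Letter we remove both approximations of Ref.~\cite{CRST} for a system without macroscopic bond-orientational order. We derive an exact expression for the glass temperature, bound it analytically, and determine the character of the transition.

Let $D(g)$ be the real orthogonal representation of rotations on harmonics of degree $l$, and let $d=2l+1$. A cluster with orientation $g$ is described by the vector $S=\sqrt d\,D(g)v$, where $v$ is the unit vector invariant under the point group of the cluster. In our three cases $v$ is unique up to sign. Its nonzero components in the basis $Y_{lm}$ are
\begin{align*}
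\text{cube},\ l=4:&\quad v_0=\sqrt{7/12},& v_{\pm4}&=\sqrt{5/24},\\
\text{cube},\ l=6:&\quad v_0=\sqrt{1/8},& v_{\pm4}&=-\sqrt{7/16},\\
\text{icos.},\ l=6:&\quad v_0=\sqrt{11}/5,& v_{\pm5}&=\pm\sqrt7/5 .
\end{align*}
We write $\langle\cdots\rangle_0$ for the average over independent uniform orientations. By Schur's lemma $\langle S\rangle_0=0$ and $\langle SS^{T}\rangle_0=\hat1$. The Hamiltonian is that of Ref.~\cite{CRST} at fixed $l$:
\begin{equation}
H=-\sum_{i<j}\Big(\frac{J_0}{N}+\frac{W_{ij}}{\sqrt N}\Big)S_i\cdot S_j .
\label{H}
\end{equation}
Here the $W_{ij}$ are independent standard Gaussian variables, $J_0$ is arbitrary, and $\beta=1/T$. The minimal model results if only the $m=0$ component of $S$ is kept.

We impose macroscopic isotropy by restricting configurations to the set $\Omega$ where
\[
\Big|\frac1N\sum_iS_i\Big|\le N^{-1/4},\quad
\Big\|\frac1N\sum_iS_iS_i^T-\hat1\Big\|\le N^{-1/4},
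\]
with $\|\cdot\|$ the Frobenius norm. Independent orientations lie in $\Omega$ with probability tending to one. The same device defines the balanced Potts glass \cite{BS}. A version of the model that needs no constraint is given below.

Put $Z_N=\langle 1_\Omega e^{-\beta H}\rangle_0$. The deviation from the annealed free energy of the liquid is
\[
\Delta_N(\beta)=\beta^2d/4-N^{-1}\E\ln Z_N ,
\]
where $\E$ is the disorder average. The glass temperature $T_g$ is the lowest temperature above which $\Delta_N\to0$. The order parameter is the overlap $R=N^{-1}\sum_iS_iS_i'^{T}$ of two replicas. Gaussian integration by parts gives
\begin{equation}
\Delta_N'(\beta)=(\beta/2)\,\E\langle\|R\|^2\rangle+o(1),
\label{ibp}
\end{equation}
with $\langle\cdots\rangle$ the Gibbs average. Our main result is
\begin{equation}
1=T_g^{\rm cube,6}<T_g^{\rm cube,4}<1.03<T_g^{\rm icos,6}.
\label{main}
\end{equation}

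\begin{table*}[t]
\caption{\label{tc}The weights $c_L$ and the cubic invariant $\tau=d\,c_l$. Each row obeys the sum rules $\sum_Lc_L=1$ and $\sum_LL(L+1)c_L=2l(l+1)$.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 &$c_0$&$c_4$&$c_6$&$c_8$&$c_{10}$&$c_{12}$&$\tau$\\ \hline
cube, $l=4$&1/9&98/429&40/99&10/39&0&0&$294/143\approx2.056$\\
cube, $l=6$&1/13&1323/9724&8/3553&189/494&1470/7429&78925/386308&$104/3553\approx0.029$\\
icosahedron, $l=6$&1/13&0&121/323&0&147/391&980/5681&$1573/323\approx4.870$
\end{tabular}
\end{ruledtabular}
\end{table*}

The geometry of a cluster will enter through the moments $\mu_n=\langle K^n\rangle_0$ of $K=S\cdot S'/d$. This variable is distributed as $v\cdot D(g)v$, and $|K|\le1$. The squared norm of the part of $v\otimes v$ with angular momentum $L$ is
\[
c_L=\sum_M\Big(\sum_m\langle l\,m,l\,M{-}m|LM\rangle v_mv_{M-m}\Big)^2 .
\]
The values given by the Clebsch--Gordan coefficients are listed in Table~\ref{tc}. Orthogonality of the matrix elements of rotations gives $\mu_1=0$ and
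\begin{equation}
\mu_2=\frac1d,\quad\mu_3=\frac{c_l}{d},\quad\mu_4=\sum_L\frac{c_L^2}{2L+1}.
\end{equation}
Here $\mu_3$ is the square of the normalized third-order invariant of Ref.~\cite{SNR}. We set $\tau=d^2\mu_3$.

Higher moments are restricted because orientations form a three-dimensional manifold. Let $X_a$ be the three antisymmetric generators of $D$. The point group acts irreducibly on ordinary space, so the vectors $X_av$ are mutually orthogonal with squared length $l(l+1)/3$. They are also orthogonal to $v$. Bessel's inequality therefore gives $|\nabla K|^2\le l(l+1)(1-K^2)/3$. Integration by parts on the group gives $l(l+1)\mu_n=(n-1)\langle K^{n-2}|\nabla K|^2\rangle_0$. Hence
\begin{equation}
(n+2)\mu_n\le(n-1)\mu_{n-2}\quad\text{for even }n.
\end{equation}
For odd $n$ we have $|\mu_n|\le(\mu_{n-1}+\mu_{n+1})/2$. Thus, for the cube with $l=4$,
\begin{equation}
\begin{gathered}
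\mu_4<0.03457,\quad\mu_5<0.0281,\\
|\mu_n|<0.02161\quad(n\ge6).
\end{gathered}
\label{m4}
\end{equation}
For the cube with $l=6$ we also average the inequality $(1-K)(K^2+0.2K-0.06)^2\ge0$, which yields $\mu_5\le0.6\mu_4+0.48\mu_3-0.056\mu_2+0.0036$. In this case
\begin{equation}
\begin{gathered}
\mu_4<0.02013,\quad\mu_5<0.0115,\quad\mu_6<0.0126,\\
\mu_7<0.0108,\qquad|\mu_n|<0.0089\quad(n\ge8).
\end{gathered}
\label{m6}
\end{equation}

To find $T_g$ we compare (\ref{H}) with a planted model, an idea used for other spin glasses in Ref.~\cite{Chen}. Put $\lambda=\beta^2$, $k_{ij}=S_i\cdot S_j$, and
\[
\cL_\lambda(W)=\Big\langle\exp\sum_{i<j}\Big[\sqrt{\frac\lambda N}W_{ij}k_{ij}-\frac{\lambda k_{ij}^2}{2N}\Big]\Big\rangle_0 .
\]
Let $\cL^\Omega_\lambda$ be the same average restricted to $\Omega$. On $\Omega$ the $J_0$ term is $o(N)$ and $\sum_{i<j}k_{ij}^2/2N=Nd/4+o(N)$. Therefore $Z_N=e^{N\lambda d/4+o(N)}\cL^\Omega_\lambda$, and the corresponding weights of configurations agree within factors $e^{o(N)}$.

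If $P_0$ is the law of $W$, then $P_\lambda=\cL_\lambda P_0$ is the law of $W_{ij}+\sqrt{\lambda/N}\,S_i^*\cdot S_j^*$ with independent uniformly oriented clusters $S_i^*$. We use the theorem of Lelarge and Miolane \cite{LM}, valid for any single-site law on $\mathbb R^d$ with finite second moment. It states that the $P_\lambda$-mean of $N^{-1}\ln\cL_\lambda$ tends to
\begin{gather}
\phi(\lambda)=\sup_{\Gamma\ge0}\big[\Psi(\Gamma)-\|\Gamma\|^2/4\lambda\big],\label{LM}\\
\Psi(\Gamma)=\E\ln\big\langle e^{S\cdot\Gamma^{1/2}y-S\cdot\Gamma S/2}\big\rangle_0 .\nonumber
\end{gather}
The supremum is over positive semidefinite $d\times d$ matrices. In single-cluster formulas $\E$ averages over $y=\Gamma^{1/2}S^*+z$, where $z$ is a standard Gaussian vector.

Both $\ln\cL_\lambda$ and $\ln\cL_\lambda^\Omega$ are $O(\sqrt N)$-Lipschitz in $W$, and changing one $S_i^*$ changes them by $O(1)$. By Gaussian concentration and the bounded difference inequality \cite{BLM}, they deviate from their means by $uN$ with probability at most $4e^{-cu^2N}$, under either $P_0$ or $P_\lambda$. Here $c>0$ is uniform for bounded $\lambda$.

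Suppose that $\phi(\lambda)=0$, and fix $u>0$. The ratio $\cL^\Omega_\lambda/\cL_\lambda\le1$ has $P_\lambda$-mean $\langle1_\Omega\rangle_0\to1$. So the event $\{\cL^\Omega_\lambda\ge e^{-uN},\ \cL_\lambda\le e^{uN}\}$ has $P_\lambda$-probability tending to one, and hence $P_0$-probability at least $e^{-uN}/2$. Concentration under $P_0$ forces $\limsup\Delta_N\le u+\sqrt{u/c}$. Jensen's inequality gives $\Delta_N\ge-o(1)$, so $\Delta_N\to0$.

If instead $\phi=\phi(\lambda)>0$, then
\[
P_0(\cL_\lambda\ge e^{-uN})\le e^{-\phi N/2}+e^{uN}P_\lambda(\cL_\lambda<e^{\phi N/2}),
\]
which tends to zero for $u<c\phi^2/9$. Since $\cL^\Omega_\lambda\le\cL_\lambda$, we obtain
\begin{equation}
\liminf\Delta_N\ge c\,\phi(\lambda)^2/9 .
\label{gap}
\end{equation}
Thus the liquid is the equilibrium state exactly when $\phi(\lambda)=0$.

The matrix problem (\ref{LM}) can be reduced to a scalar one. A reduction of this kind is known for spins with independent components \cite{BKR}; here it follows from rotational symmetry. Let $\bar S=\E[S^*|y]$ and $Q(\Gamma)=\E\,\bar S\bar S^T$. Then $\delta\Psi=\frac12\Tr(Q\,\delta\Gamma)$ \cite{GSV}. The matrix $Q$ increases with $\Gamma$, because increasing $\Gamma$ amounts to making an additional independent observation. By Schur's lemma $Q(\gamma\hat1)=q(\gamma)\hat1$, so that
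\[
\psi(\gamma)\equiv\Psi(\gamma\hat1)=\frac d2\int_0^\gamma q(t)\,dt .
\]
One has $0<q<1$ for $\gamma>0$, and $q(\gamma)/\gamma\to1$ as $\gamma\to0$.

Let $\Gamma$ have eigenvalues $\gamma_a$, and let $\Gamma_t$ have the same eigenvectors with eigenvalues $\min(\gamma_a,t)$. Since $\Gamma_t\le t\hat1$, we have $Q(\Gamma_t)\le q(t)\hat1$. The $t$-derivative of $\Psi(\Gamma_t)$ is therefore at most $q(t)/2$ times the number of $\gamma_a$ exceeding $t$. Integration gives $\Psi(\Gamma)\le d^{-1}\sum_a\psi(\gamma_a)$. Consequently
\begin{equation}
\phi(\lambda)=\max_{\gamma\ge0}\big[\psi(\gamma)-d\gamma^2/4\lambda\big],
\label{phi}
\end{equation}
and the glass temperature is given exactly by
\begin{equation}
T_g^2=\sup_{\gamma>0}\frac{2}{\gamma^2}\int_0^\gamma q(t)\,dt .
\label{Tg}
\end{equation}
In particular, $T_g\ge1$ for every cluster.

Let us bound (\ref{Tg}) from below. From now on $y=\sqrt\gamma S+z$. The least mean square error in estimating $S$ from $y$ is $d(1-q)$, so any estimator gives a lower bound on $q$. Define $B(y,y')=\langle S'(S'\cdot y)(S'\cdot y')\rangle_0$. This symmetric tensor is traceless and has squared norm $d^3\mu_3=d\tau$. The vector $B(S,S)$ is invariant under the point group of $S$, whence $B(S,S)=\tau S$. Therefore
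\[
\frac{y}{\sqrt\gamma}=S+\frac z{\sqrt\gamma},\quad
\frac{B(y,y)}{\gamma\tau}=S+\frac{2\sqrt\gamma B(S,z)+B(z,z)}{\gamma\tau}.
\]
The two errors are uncorrelated with each other and with $S$. Their mean squares are $d/\gamma$ and $d(2+4\gamma)/(\tau\gamma^2)$. The best linear combination has mean square error $d/[1+\gamma+\tau\gamma^2/(2+4\gamma)]$, which gives
\begin{equation}
q(\gamma)\ge\gamma+\frac{\gamma^2(b-3-b\gamma)}{1+3\gamma+b\gamma^2},\qquad b=2+\frac\tau2 .
\label{low}
\end{equation}
It follows that $T_g>1$ whenever $\tau>2$. This is a rigorous form of the cubic-invariant criterion of Refs.~\cite{GKS,GS}. It applies to the icosahedron and, narrowly, to the cube with $l=4$.

The right side of (\ref{low}) increases with $b$, so for the icosahedron we may take $b=4.4$. Write the fraction as $f_1/f_2$, with $f_1=\gamma^2(1.4-4.4\gamma)$. On $[0,0.2]$ we have $f_1\ge0$, $\int f_1>0.001973$ and $\int f_1f_2<0.003$. By the Cauchy--Schwarz inequality,
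\begin{equation}
T_g^2\ge1+50\,\frac{(\int f_1)^2}{\int f_1f_2}>1.064>1.03^2 .
\end{equation}

An upper bound on $T_g$ requires a lower bound on the mutual information $I(S;y)=d\gamma/2-\psi(\gamma)$. The following argument is related to noise conditioning \cite{PWB} and to Franz--Parisi bounds \cite{EK}, but it uses the actual value of the overlap. Draw $S'$ from the conditional law of $S$ given $y$. The pairs $(S',y)$ and $(S,y)$ have the same law, and $S,S'$ are independent given $y$. Hence
\[
I(S;y)=I(S';S,z)=I(S';S)+I(S';z|S).
\]
Since $\E\,S\cdot S'=dq$, the Gibbs variational principle gives $I(S';S)\ge xq-\ln M(x)$ for every $x$, where $M(x)=\langle e^{xK}\rangle_0$.

For the second term we predict $z$ linearly from $U=S'-qS$. We have $\E|U|^2=d(1-q^2)$ and $\E\,z\cdot U=\sqrt\gamma\,d(1-q)$, the latter because $\E\,y\cdot S'=\E\,y\cdot S$. The residual variance per component is $1-\gamma(1-q)/(1+q)$. A Gaussian has the largest entropy at a given variance, so
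\begin{equation}
I(S;y)\ge xq-\ln M(x)-\frac d2\ln\Big(1-\gamma\frac{1-q}{1+q}\Big).
\label{info}
\end{equation}

Let $\lambda\le1$. If the bracket in (\ref{phi}) is nonnegative at some $\gamma>0$, it has a global maximum at a positive $\gamma$, and there $\gamma=\lambda q$. By (\ref{info}) its value at that point is at most $\ln M(x)-xq+\Phi_\lambda(q)$, where
\[
\Phi_\lambda(q)=\frac d2\Big[\lambda q-\frac{\lambda q^2}2+\ln\Big(1-\lambda q\frac{1-q}{1+q}\Big)\Big].
\]
We choose $x=s\,d$ with $s=q/(1+q)\in(0,1/2)$. The function $\Theta(s)=sq-\Phi_1(q)/d$ vanishes at $s=0$, and
\[
\Theta'(s)=\frac s{1-s}+\frac{s^2}{(1-s)^3}\Big(\frac{s}{1-2s+2s^2}-\frac12\Big).
\]
For $s\le1/2$ the first fraction in the parentheses is at least $s+2s^2$. Also, by concavity of the logarithm,
\[
\frac{\Phi_1-\Phi_\lambda}{d}\ge\frac{1-\lambda}2\Big[\frac{q^2}2+\frac{q^3(1-q)}{1+q^2}\Big].
\]
Replacing $1+q^2$ by $(1+q)^2$ shows that the last bracket is at least $s^2/2+2s^3$. Together these estimates give $xq-\Phi_\lambda\ge A(s)\equiv\sum_na_ns^n$, with
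\begin{multline}
\frac{A(s)}d=\frac{s^2}2+\frac{1-\lambda}4(s^2+4s^3)\\
+\sum_{n\ge3}\frac{5(n-3)(n-4)+2}{4n}\,s^n .
\end{multline}
We have thus shown that if
\begin{equation}
M(s\,d)<e^{A(s)}\quad\text{for all }0<s<1/2,
\label{crit}
\end{equation}
then $\psi(\gamma)<d\gamma^2/4\lambda$ for all $\gamma>0$, and $T_g^2\le1/\lambda$.

To check (\ref{crit}) we compare the two power series. The coefficients on the left are $m_n=d^n\mu_n/n!$. Those on the right obey $ne_n=\sum_kka_ke_{n-k}$ with $e_0=1$. They agree for $n=0,1$. All $a_n$ with $n\ge2$ are positive, and they increase for $n\ge4$.

For the cube with $l=4$ take $\lambda=17/18$. Then $a_2,\dots,a_6=4.625,\ 2,\ 1.125,\ 5.4,\ 12$. This gives $e_2=4.625$, $e_3=2$ and $e_4>11.82$, while $m_2=4.5$, $m_3<3.084$ and $m_4<9.451$. For $n\ge5$ we use $e_n\ge a_n+a_2a_{n-2}$. This exceeds $14.6$, $17$ and $44$ for $n=5$, $n=6$ and $n\ge7$, respectively. By (\ref{m4}) the corresponding $m_n$ are below $13.9$, $16$ and $24$. Hence
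\[
e^{A}-M\ge s^2(0.125-1.084s+2.369s^2)>0,
\]
the discriminant being negative. So $T_g^2\le18/17<1.03^2$.

\begin{table}[b]
\caption{\label{te}Lower bounds on $e_n$ and upper bounds on $m_n$ for the cube with $l=6$ at $\lambda=1$. The latter follow from Eq.~(\ref{m6}).}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$n$&3&4&5&6&7&8&9\\ \hline
$e_n$&2.166&22.75&21.88&76.0&128.7&296&580\\
$m_n$&0.064&24.0&35.6&84.5&134.5&181&261
\end{tabular}
\end{ruledtabular}
\end{table}

For the cube with $l=6$ take $\lambda=1$. Then $e_2=m_2$, and the next coefficients are given in Table~\ref{te}. For $n\ge10$ we have $e_n\ge a_n+a_2a_{n-2}+a_2^2a_{n-4}/2>700$, whereas $m_n<433$. Hence $e^A-M\ge s^3p(s)$, where
\[
p=2.1-1.3s-14s^2-9s^3-6s^4+110s^5+300s^6 .
\]
For $s\le0.3$ the first five terms add up to more than $0.15$. For $s\ge0.3$ the polynomial is convex, with $p(1/3)>0.56$ and $|p'(1/3)|<0.4$, so it stays positive up to $s=1/2$. Therefore $T_g=1$ exactly, and (\ref{main}) is proved.

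We now determine the character of the transition, beginning with the two cases in which $T_g>1$. The supremum in (\ref{Tg}) is then attained at some $\gamma_*>0$, and $\phi\ge d\gamma_*^2(T_g^2-T^2)/4$. For $\beta=\beta_g+\delta$ with small $\delta>0$ we obtain
\begin{equation}
c_1\delta^2\le\liminf\Delta_N\le\limsup\Delta_N\le d\,\delta^2/4 ,
\label{quad}
\end{equation}
with $c_1>0$. The lower bound is (\ref{gap}). The upper bound holds because $N^{-1}\E\ln Z_N$ is convex in $\beta$, and so lies asymptotically above the tangent to $\beta^2d/4$ at $\beta_g$. Thus there is no latent heat, and the free energy leaves the liquid branch quadratically.

For independent orientations, $R$ is the mean of $N$ bounded matrices with zero mean and unit covariance. By Cram\'er's bound, $\|R\|\ge r$ has probability at most $\exp[-Nr^2(1-Cr)/2+o(N)]$ for small $r$. Averaging two replicas over $W$ produces the factor $\exp(\lambda N\|R\|^2/2)$, and $\lambda<1$ near $T_g$. Hence there are $\eta_0,c_2>0$, independent of $\delta$, such that
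\[
\E\big[(\cL_\lambda^\Omega)^2\langle1_{r\le\|R\|\le\eta_0}\rangle\big]\le e^{-c_2Nr^2+o(N)} .
\]
By (\ref{quad}) and concentration, $\cL^\Omega_\lambda\ge e^{-Nd\delta^2/4-o(N)}$ with probability tending to one. So for a suitable constant $C_1$ the Gibbs weight of the window $C_1\delta\le\|R\|\le\eta_0$ vanishes as $N\to\infty$.

Overlaps below this window contribute only $O(\delta^3)$ to the integral of (\ref{ibp}) over $(\beta_g,\beta_g+\delta)$, whereas (\ref{quad}) requires $c_1\delta^2$. Consequently the overlaps with $\|R\|>\eta_0$ carry a weight at least of order $\delta$, on average over this interval. They are separated from the small overlaps by a gap that stays open as $\delta\to0$. The transition is discontinuous.

In these two cases the equation $\gamma=\lambda q(\gamma)$ first acquires a positive solution at $T_D^2=\sup_\gamma q(\gamma)/\gamma$. This is the usual replica criterion for the dynamical transition \cite{KW,Mon}; we do not study the dynamics itself. By (\ref{Tg}), $T_g^2$ is a weighted average of $q(t)/t$ over $(0,\gamma_*)$, and this ratio tends to $1<T_g^2$ at the origin. Hence $T_D>T_g$ strictly.

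For the cube with $l=6$ we proved the strict inequality $\psi(\gamma)<d\gamma^2/4$. The maximizers in (\ref{phi}) therefore tend to zero as $\lambda\downarrow1$, and $\phi(\lambda)=o(\lambda-1)$. Fix $\eta>0$ and draw $W$ from $P_1$. The matrix $W'_{ij}=W_{ij}+hS_i^*\cdot S_j^*/\sqrt N$ has the law $P_{\lambda'}$ with $\lambda'=(1+h)^2$. The ratio $\cL_1(W')/\cL_1(W)$ is the average of $\exp[h(N\|R\|^2-d^2)/2]$ with the weights of $\cL_1(W)$, where $R$ is the overlap with $S^*$.

By Markov's inequality and concentration, outside an event of exponentially small probability we have $\cL_1(W)\ge e^{-uN}$ and
\[
\cL_1(W')\le e^{uN}\cL_{\lambda'}(W')\le e^{N[\phi(\lambda')+2u]}.
\]
The weight of $\|R\|\ge\eta$ is then at most $\exp\{N[\phi(\lambda')+3u-h\eta^2/2]+O(1)\}$. This is exponentially small for suitable $h,u>0$. By Bayes' rule $S^*$ may be replaced by a second replica. So the two-replica weight $w$ of $\|R\|\ge\eta$ satisfies $\E[\cL_1w]\le e^{-c_3N}$ under $P_0$, with $c_3>0$.

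The Gibbs weight of this event at $T=1$ is at most $e^{o(N)}\cL_1^2w/(\cL_1^\Omega)^2$. With probability tending to one, $\cL_1$ and $\cL_1^\Omega$ are both $e^{o(N)}$, so this weight is exponentially small. Since $\max|H|=O(N)$ with probability tending to one, it remains so in an interval of temperatures around $T=1$. As $\eta$ is arbitrary, the overlap grows continuously from zero.

The constraint $\Omega$ can be dropped if the bonds are themselves isotropically disordered. Take $H=-\sum_{i<j}S_i\cdot\hat W_{ij}S_j/\sqrt{Nd}$, where the $\hat W_{ij}$ are independent $d\times d$ matrices with standard Gaussian entries. The variance of $H$ is then $(N-1)d/2$ for every configuration. Theorem 2.1 of Ref.~\cite{YWF}, applied to the group $SO(3)^N$ with the scalar overlap $\sqrt{\lambda/d}\,\Tr R$, gives the planted free energy directly in the form (\ref{phi}). Our comparison of $P_0$ and $P_\lambda$ goes through with no restriction on configurations. So (\ref{Tg}) and (\ref{main}) hold for this model as well.

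In summary, we have located the glass transition of the isotropic cluster model exactly, with the complete cluster orientation retained. At $l=6$ cubic clusters freeze continuously at $T_g=1$. Icosahedral clusters freeze more than three per cent higher, with a jump of the overlap and with $T_D>T_g$. The difference comes from the cubic invariant $\tau$, which is far above the critical value $2$ for the icosahedron and far below it for the cube. Cubic clusters coupled through $l=4$ lie just above this value. The earlier freezing of cubes in Ref.~\cite{CRST} is thus a property of the one-component model that does not carry over to freely rotating clusters in an isotropic glass. We have compared one harmonic at a time, at equal coupling dispersion. Competition with anisotropic states of (\ref{H}), simultaneous $l=4$ and $l=6$ couplings, and the full overlap distribution below $T_g$ remain open.

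\begin{thebibliography}{99}
\bibitem{KW} T. R. Kirkpatrick and P. G. Wolynes, Phys. Rev. B {\bf 36}, 8552 (1987); T. R. Kirkpatrick and D. Thirumalai, Phys. Rev. B {\bf 36}, 5388 (1987).
\bibitem{GKS} D. J. Gross, I. Kanter, and H. Sompolinsky, Phys. Rev. Lett. {\bf 55}, 304 (1985).
\bibitem{GS} P. M. Goldbart and D. Sherrington, J. Phys. C {\bf 18}, 1923 (1985); F. P. Mancini and D. Sherrington, arXiv:cond-mat/0607107.
\bibitem{Frank} F. C. Frank, Proc. R. Soc. London A {\bf 215}, 43 (1952).
\bibitem{SNR} P. J. Steinhardt, D. R. Nelson, and M. Ronchetti, Phys. Rev. B {\bf 28}, 784 (1983).
\bibitem{CRST} N. M. Chtchelkatchev, V. N. Ryzhov, T. I. Schelkacheva, and E. E. Tareyeva, arXiv:cond-mat/0305073.
\bibitem{STC} E. E. Tareyeva, T. I. Schelkacheva, and N. M. Chtchelkatchev, Phys. Lett. A {\bf 377}, 507 (2013); T. I. Schelkacheva, E. E. Tareyeva, and N. M. Chtchelkatchev, arXiv:1309.6987.
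\bibitem{Lop} P. Lopatto, arXiv:2604.11921.
\bibitem{BS} E. Bates and Y. Sohn, \emph{Parisi formula for balanced Potts spin glass}, Commun. Math. Phys. {\bf 405} (2024).
\bibitem{Chen} W.-K. Chen, arXiv:1712.01777; W.-K. Chen, M. Handschy, and G. Lerman, arXiv:1809.06790.
\bibitem{LM} M. Lelarge and L. Miolane, Probab. Theory Relat. Fields {\bf 173}, 859 (2019), arXiv:1611.03888. We use the finite-rank form of their theorem.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, Oxford, 2013).
\bibitem{BKR} J. Barbier, J. Ko, and A. A. Rahman, arXiv:2403.07189.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, IEEE Trans. Inf. Theory {\bf 51}, 1261 (2005); D. P. Palomar and S. Verd\'u, IEEE Trans. Inf. Theory {\bf 52}, 141 (2006).
\bibitem{PWB} A. Perry, A. S. Wein, and A. S. Bandeira, arXiv:1612.07728.
\bibitem{EK} A. El Alaoui and F. Krzakala, arXiv:1801.01593.
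\bibitem{Mon} R. Monasson, Phys. Rev. Lett. {\bf 75}, 2847 (1995).
\bibitem{YWF} K. Y. Yang, T. L. H. Wee, and Z. Fan, arXiv:2404.10169.
\end{thebibliography}

\end{document}
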